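\documentclass{amsbook}
\usepackage{amssymb}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hatExt}{\widehat{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wEG}{\widetilde{EG}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
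\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\longto}{\longrightarrow}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\begin{document}

\title{The Multiplicative Tate Spectral Sequence \\ of an Arbitrary Compact Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$ and every $G$-spectrum $X$, we prove that the Hesselholt--Madsen spectral sequence for $\pi_*(X^{tG})$ is multiplicative and conditionally convergent, and that its $E^2$-page is the Tate cohomology of a Hopf algebra over a ring with several objects. This removes the hypothesis of Hedenlund and Rognes that $R[G]_*$ be projective over $R_*$. The underlying filtration is coherently associative, and its d\'ecalage is lax symmetric monoidal. For $G \neq 1$ the filtration itself is not lax symmetric monoidal. Finally, for $G$ connected and $R$ connective with $R_*$ Noetherian, we show that complete $\Ext$ over the single ring $R[G]_*$ has a natural unital product if and only if $R[G]_*$ is projective.
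\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}

This paper starts from a hypothesis in the memoir \cite{HR24}. There Hedenlund and Rognes build a multiplicative Tate spectral sequence for a compact Lie group $G$ acting on modules over a commutative ring spectrum $R$, provided that $R[G]_* = \pi_*(R \wedge G_+)$ is finitely generated and projective over $R_*$. The hypothesis holds for the circle group $\bT$, which is the case needed for periodic topological cyclic homology. It fails for $SU(3)$ over the sphere spectrum, and for $SO(3)$ even over $H\bZ$. We show how to do without it, and explain which part of their theorem really depends on it.

\section*{Background and aim}

The Tate construction of Greenlees and May \cite{GM95} is
\[
X^{tG} = \bigl(\wEG \wedge F(EG_+,X)\bigr)^G \,,
\]
where $\wEG$ is the cofibre of $EG_+ \to S^0$. The bar construction filters both $EG$ and $\wEG$. Convolving the two filtrations, in the manner of \cite{HM03}, gives a sequence of spectra $HM_\star(X)$ with colimit $X^{tG}$. We write $\hat E^r(X)$ for its spectral sequence. Under the projectivity hypothesis, it is proved in \cite[Theorems 6.17, 6.18, 6.21]{HR24} that pairings of $G$-spectra induce pairings of these spectral sequences, and that
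\begin{equation} \label{eq:HR}
\hat E^2_{s,*}(X) \cong \hatExt^{-s}_{R[G]_*}(R_*, \pi_*(X))
\end{equation}
with the cup product. The pairing is found by obstruction theory and comes without higher coherence. Conditional convergence is left open in general \cite[Remarks 6.15, 6.48]{HR24}.

More is known for the circle. Blumberg and Mandell \cite{BM17} prove conditional convergence and study coherent products. Following Bhatt and Lurie \cite{BL22}, Annala and Pstr\k{a}gowski \cite{AP26} show that the filtration of $X^{t\bT}$ by representation spheres is lax $\bE_2$-monoidal but not lax $\bE_3$-monoidal. They also compare its d\'ecalage with the filtration $(\tau_{\ge\star}X)^{t\bT}$. The Whitehead filtration $(\tau_{\ge\star}X)^{tG}$ is lax symmetric monoidal for every compact Lie group \cite{NS18, Hed20}. For general $G$, however, it gives a different spectral sequence, whose $E^2$-page ignores the action of the positive-degree part of $R[G]_*$.

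Our aim is to treat all compact Lie groups at once, with no condition on the coefficients and with all higher coherences.

\section*{Main results}

\subsection*{The $G$-Tate spectral sequence}
Let $\cP$ be the homotopy category of retracts of finite wedges of the spectra $\Sigma^t G^q_+$, for $t \in \bZ$ and $q \ge 0$. We regard $\cP$ as a ring with several objects. A spectrum $X$ defines a $\cP$-module $hX = [-,X]$, which records the groups $X^*(G^q)$ and the operations between them. Put $k = h\bS$. Then $\Gamma = h\bS[G]$ is a cocommutative Hopf algebra in $\cP$-modules, and it is \emph{always} finitely generated and projective.

\begin{theorem} \label{thm:A}
Let $G$ be any compact Lie group.
\begin{enumerate}
\item The functor $HM_\star$ is lax $\bE_1$-monoidal. In particular, a pairing $X \wedge Y \to Z$ of $G$-spectra induces a pairing of spectral sequences, compatible with the usual pairing of the abutments.
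\item There is a natural isomorphism
\[
\hat E^2_{s,t}(X) \cong \hatExt^{-s}_\Gamma(\Sigma^t k, hX) \,,
\]
which takes this pairing to the cup product.
\item The spectral sequence converges conditionally to $\pi_*(X^{tG})$ for every $X$. It converges strongly if and only if Boardman's groups $RE^\infty$ and $W$ vanish, and $W = 0$ when $X$ is bounded below.
\item Let $R$ be a homotopy commutative ring spectrum with $R[G]_*$ finitely generated and projective over $R_*$. For $R$-modules $X$, the description in {\rm (2)} reduces to \eqref{eq:HR}, cup products included.
\end{enumerate}
\end{theorem}

In the text this is Theorems \ref{thm:E1}, \ref{thm:E2} and \ref{thm:conv} together with Proposition \ref{prop:change}. The product comes from an explicit, strictly associative, filtration-preserving multiplication on the space $\wEG$.

Passing to several objects in order to avoid flatness goes back to Freyd, and Burklund and Pstr\k{a}gowski \cite{BP23} use it for Adams spectral sequences. An $\bE_1$-structure on Adams towers, which corresponds to the homotopy fixed point half of (1), appears in \cite[Section 10.3]{Law24}.

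\subsection*{Commutativity}
The d\'ecalage $\Dec$ of a sequence is a new sequence whose spectral sequence is the old one, started one page later. Let $M_\star(X)$ be the bar filtration of $X^{hG}$.

\begin{theorem} \label{thm:B}
Let $G$ be any compact Lie group.
\begin{enumerate}
\item The lax symmetric monoidal structure on $\tau_{\ge\star}(X^{hG})$ extends, in a contractible space of ways, to the diagram of functors
\[
\tau_{\ge\star}(X^{hG}) \longto \Dec^\star M(X) \longto \Dec^\star HM(X) \,.
\]
The extension refines the $\bE_1$-structure of Theorem \ref{thm:A}.
\item If $G \ne 1$, then $HM_\star$ has no lax symmetric monoidal structure compatible with that of $(-)^{hG}$. If $H^m(BG;\bF_2) \neq 0$ for some $m \ge 1$, then it has no compatible lax $\bE_{m+1}$-monoidal structure.
\end{enumerate}
\end{theorem}

See Theorems \ref{thm:Einfty} and \ref{thm:notEinfty}. Thus the Tate spectral sequence of an $\bE_n$-ring with $G$-action comes, from $E^2$ on, from a filtered $\bE_n$-ring, for all $1 \le n \le \infty$. The group $C_2$ shows that $\bE_1$ is optimal in Theorem \ref{thm:A}. The structure on $\Dec M$ is of a kind known for Adams filtrations \cite{GIKR22, PP21}, and the new point is the passage to the Tate construction. Our localisation argument is modelled on \cite[Section I.3]{NS18}. Part (2) uses the same operation as the argument for the circle in \cite{BL22, AP26}.

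\subsection*{The projectivity hypothesis}
One would like \eqref{eq:HR} itself to hold for all $G$, with $\hatExt$ read as Mislin's complete $\Ext$ \cite{Mis94}. No multiplicative spectral sequence can achieve this.

\begin{theorem} \label{thm:C}
Let $G$ be a connected compact Lie group, and let $R$ be a connective commutative ring spectrum with $R_*$ Noetherian. The functor $X \mapsto \hatExt^*_{R[G]_*}(R_*,\pi_*(X))$ admits a natural unital product if and only if $R[G]_*$ is projective over $R_*$. It also admits no such product when $R = \bS$ and $G = SO(3)$.
\end{theorem}

This is proved in Chapter \ref{ch:proj}. We have not decided whether the equivalence holds for all non-Noetherian $R_*$, or for disconnected groups.

\section*{Organisation}

\begin{description}
\item[Chapter 2] We carry Hopf algebra Tate cohomology over to rings with several objects, and attach such a Hopf algebra to $G$.
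\item[Chapter 3] We collect what we need about sequences of spectra.
\item[Chapter 4] We construct the product and prove Theorem \ref{thm:A}.
\item[Chapter 5] We prove Theorem \ref{thm:B}.
\item[Chapter 6] We prove Theorem \ref{thm:C}, and summarise the case of $SO(3)$.
\end{description}

We work in the symmetric monoidal $\infty$-category $\Sp^G$ of genuine $G$-spectra. Groups act from the right, and $d = \dim G$. The Wirthm\"uller isomorphism \cite[Section II.6]{LMS86} gives $F(G_+,V) \simeq \Sigma^{-d} V \wedge G_+$. We call $G$-spectra of this form \emph{induced}. They are closed under wedges, duals, and smash products with arbitrary $G$-spectra.

\chapter{Tate Cohomology over a Ring with Several Objects}

In this chapter we check that the algebra of \cite[Chapter 2]{HR24} survives when the ground ring is replaced by an additive category. We then apply it to the group $G$.

\section{Modules over Hopf algebras}

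Let $\cP$ be a small, idempotent complete, additive symmetric monoidal category, with unit $k$, in which every object $P$ has a dual $DP$. Let $\cA$ be the category of additive functors $\cP^{\mathrm{op}} \to \mathrm{Ab}$, with the convolution product. We identify $\cP$ with the finitely generated projective objects of $\cA$. For $V \in \cA$ and $P \in \cP$ we have $(V \otimes P)(-) = V(- \otimes DP)$.

Let $\Gamma$ be a cocommutative Hopf algebra in $\cP$, and assume that $D\Gamma \cong \ell \otimes \Gamma$ as right $\Gamma$-modules, for some invertible $\ell \in \cP$. Right $\Gamma$-modules in $\cA$ form an abelian category with enough projectives, which is symmetric monoidal under the diagonal action. We write $M^\Gamma = \Hom_\Gamma(k,M)$.

The untwisting isomorphism identifies the diagonal module $\Gamma \otimes M$, naturally in $M$, with the module induced from the underlying object of $M$. Its proof \cite[Proposition 2.3]{HR24} uses only adjunctions. Together with the assumption on $D\Gamma$, it has the following consequences.
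\begin{itemize}
\item[(a)] Induced and coinduced modules are the same.
\item[(b)] Finitely generated projective $\Gamma$-modules are closed under duals and tensor products.
\item[(c)] Let $P$ be such a module. If a monomorphism of $\Gamma$-modules splits in $\cA$, then its tensor product with $P$ splits over $\Gamma$. If a complex of $\Gamma$-modules is contractible in $\cA$, then its tensor product with $P$ is contractible over $\Gamma$.
\end{itemize}

\section{Tate complexes}

Let $P_* \to k$ be a resolution by finitely generated projective $\Gamma$-modules, such as the bar resolution, and let $\wP_*$ be its mapping cone. All terms are projective in $\cA$. Hence $\wP_*$ and $DP_*/k$ are contractible in $\cA$.

\begin{definition}
Let $S_*$ be the pushout of $\wP_* \leftarrow k \to DP_*$. For a $\Gamma$-module $M$, put
\[
\hm_*(M) = \wP_* \otimes DP_* \otimes M \qquad\text{and}\qquad \gm_*(M) = S_* \otimes M \,.
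\]
\end{definition}

Choose $\Gamma$-linear chain maps $\Phi \colon \wP_* \otimes \wP_* \to \wP_*$ and $\Psi \colon P_* \to P_* \otimes P_*$, where $\Phi$ is unital with respect to $k \to \wP_*$ and $\Psi$ covers the identity of $k$. They exist and are unique up to homotopy by the lifting arguments of \cite[Section 2.5]{HR24}, which apply because of (b). The maps $\Phi$ and $D\Psi$ pair $\hm_*(M)$ and $\hm_*(M')$ to $\hm_*(M \otimes M')$. The resulting pairing on the homology of $\Gamma$-invariants is the \emph{cup product}.

In any abelian category with enough projectives, complete $\Ext$ is defined in terms of syzygies by
\[
\hatExt^s(M',M) = \colim_i \Ext^{s+i}(M',\Omega^i M) \,.
\]
It is a cohomological functor of $M$ which vanishes on projectives \cite{Mis94}.

\begin{proposition} \label{prop:gmhm}
The map $\gm_*(M)^\Gamma \to \hm_*(M)^\Gamma$ is an injective quasi-isomorphism. Both complexes have homology $\hatExt^s_\Gamma(k,M)$ in degree $-s$.
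\end{proposition}

\begin{proof}
Consider the exact sequence
\[
0 \longto S_* \longto \wP_* \otimes DP_* \longto (\wP_*/k) \otimes (DP_*/k) \longto 0 \,.
\]
In degree $n \le 0$, the first map is the inclusion of the summand $\wP_0 \otimes DP_{-n}$. In degree $n \ge 1$ it is $\wP_n \otimes (k \to DP_0)$ followed by the inclusion of a summand, and it splits by (c). So the sequence remains exact under $(- \otimes M)^\Gamma$. The third complex then has an exhaustive filtration with quotients $(\wP_i \otimes DP_*/k \otimes M)^\Gamma$ for $i \ge 1$. These are contractible by (c), which proves the first claim.

Next, $\gm_*(M)^\Gamma = \Hom_\Gamma(DS_*,M)$. The complex $DS_*$ consists of projectives and agrees with $P_*$ in non-negative degrees. It is contractible in $\cA$, since $S_*$ is a degreewise split extension of $DP_*/k$ by $\wP_*$. Its cohomology $T^s(M)$ is therefore a cohomological functor of $M$ that equals $\Ext^s_\Gamma(k,M)$ for $s \ge 1$ and vanishes on coinduced modules. By (a) it vanishes on projectives. Hence $T^s(M) \cong \Ext_\Gamma^{s+i}(k,\Omega^i M)$ for all large $i$.
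\end{proof}

\section{The Hopf algebra of a compact Lie group}

From now on $\cP$ is the category described in the introduction, and $\Gamma = \bS[G]$. The Wirthm\"uller isomorphism shows that $\cP$ is closed under duals, and that $D\Gamma \cong \Sigma^{-d}\Gamma$ as right $\Gamma$-modules. The functor $h \colon X \mapsto [-,X]|_{\cP}$ is homological and lax symmetric monoidal, and
\begin{equation} \label{eq:kunneth}
hP \otimes hX \cong h(P \wedge X) \qquad\text{for $P \in \cP$,}
\end{equation}
since both sides are $[- \wedge DP, X]$. If $X$ is a $G$-spectrum, then $hX$ is a $\Gamma$-module. Applying $h$ to maps $\Sigma^t\bS \to X$ gives a monoidal natural transformation
\[
\omega \colon \pi_t^G(X) \longto \Hom_\Gamma(\Sigma^t k, hX) \,.
\]

\begin{lemma} \label{lem:omega}
The map $\omega$ is an isomorphism when $X$ is induced.
\end{lemma}

\begin{proof}
Write $X = F(G_+,V)$. Then $hX$ is the $\Gamma$-module coinduced from $hV$. By adjunction, evaluation at the unit of $G$ identifies both sides with $\pi_t(V)$.
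\end{proof}

\section{Change of rings}

Let $R$ be a homotopy commutative ring spectrum, and let $X$ be an $R$-module in the homotopy category of $G$-spectra. Then $hR$ is a commutative algebra in $\cA$. Its category of modules $\cA_R$ is again of the kind considered above, with projective generators $h(R \wedge P)$ and with Hopf algebra $\Gamma_R = hR \otimes \Gamma$. Since $\wP_*$ is contractible in $\cA$, the complex $hR \otimes P_*$ is a projective $\Gamma_R$-resolution of $hR$. Its Tate complex with coefficients in $hX$ is $\hm_*(hX)$, and $\Phi$ and $\Psi$ extend $hR$-linearly. Hence
\begin{equation} \label{eq:basechange}
\hatExt^s_\Gamma(\Sigma^t k, hX) \cong \hatExt^s_{\Gamma_R}(\Sigma^t hR, hX) \,,
\end{equation}
compatibly with the cup products of $R$-bilinear pairings.

\begin{proposition} \label{prop:change}
If $R[G]_*$ is finitely generated and projective over $R_*$, then \eqref{eq:basechange} is isomorphic to $\hatExt^s_{R[G]_*}(\Sigma^t R_*,\pi_*(X))$, compatibly with cup products.
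\end{proposition}

\begin{proof}
Write $R[G]_*$ as the image of an idempotent on a finitely generated free $R_*$-module. Realise this idempotent on a finite wedge of suspensions of $R$, and split it. The resulting module maps by an equivalence to $R \wedge G_+$. It follows that $R \wedge P$ is a module retract of such a wedge for every $P \in \cP$. So the objects $\Sigma^t hR$ are finitely generated projective generators of $\cA_R$. By Morita theory, evaluation on spheres is a symmetric monoidal equivalence from $\cA_R$ to graded $R_*$-modules. It takes $\Gamma_R$ to $R[G]_*$ and $hX$ to $\pi_*(X)$.
\end{proof}

\begin{example} \label{ex:HZ}
For $R = H\bZ$ and any $G$, finitely many objects suffice. Let $T$ be the wedge of $\bS$ and the Moore spectra $\bS/q$, where $q$ runs over the orders of the primary cyclic summands of $H_*(G;\bZ)$. Every $H\bZ \wedge P$ is a finite wedge of suspensions of summands of $H\bZ \wedge T$, and all these summands occur. By Morita theory,
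\[
\hatExt^*_\Gamma(\Sigma^* k, hX) \cong \hatExt^*_\Lambda\bigl([T,H\bZ]_*, [T,X]_*\bigr) \,.
\]
Here the graded ring $\Lambda = [T, H\bZ \wedge T \wedge G_+]_*$ is finitely generated as an abelian group.
\end{example}

\chapter{Sequences of Spectra and D\'ecalage}

In this chapter we record one lemma on convergence and one on d\'ecalage.

\section{Sequences}

A \emph{sequence} is a diagram $\cdots \to F_{s-1} \to F_s \to \cdots$, and $\gr_s F = F_s/F_{s-1}$. It is \emph{complete} if $\lim_s F_s = 0$. For a sequence of spectra, this says that the spectral sequence with $E^1_{s,t} = \pi_{s+t}\gr_s F$ converges conditionally to $\pi_*\colim F$.

Sequences are symmetric monoidal under Day convolution. The unit $\one$ is $\bS$ for $s \ge 0$ and zero for $s<0$, and the functors $\gr$ and $\colim$ are symmetric monoidal. A map $F \otimes F' \to F''$ induces a pairing of spectral sequences which satisfies the Leibniz rule and is compatible with the pairing of abutments; see \cite[Theorem 4.27]{HR24} and \cite{Hed20}.

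\begin{lemma} \label{lem:acyclic}
If $E^2(F) = 0$ and $\colim F = 0$, then each map $\pi_*F_{s-1} \to \pi_*F_s$ is zero. In particular, $F$ is complete.
\end{lemma}

\begin{proof}
The images $A_s$ of these maps form the derived exact couple, together with $E^2(F)$. Since $E^2(F) = 0$, each map $A_s \to A_{s+1}$ is an isomorphism. The colimit of the $A_s$ is $\pi_*\colim F = 0$, so all of them vanish. The Milnor sequence then gives $\lim_s F_s = 0$.
\end{proof}

\section{D\'ecalage}

We use the Beilinson $t$-structure on sequences of spectra \cite{Ant24, Hed20}. A sequence $F$ is $n$-connective if each $\gr_s F$ is $(n+s)$-connective, and it is $n$-truncated if each $F_s$ is $(n+s)$-truncated. The connective covers satisfy $\gr_s \tau^B_{\ge n}F = \tau_{\ge n+s}\gr_s F$. The \emph{d\'ecalage} of $F$ is the decreasing sequence
\[
\Dec^n F = \colim \tau^B_{\ge n} F \,.
\]
The $t$-structure is compatible with convolution, so $\Dec$ is lax symmetric monoidal. After reindexing, there are natural isomorphisms $E^r(\Dec F) \cong E^{r+1}(F)$ for $r \ge 1$, compatible with differentials and products (loc.\ cit.).

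\begin{lemma} \label{lem:dec}
\leavevmode
\begin{enumerate}
\item There is a natural isomorphism $\pi_m \Dec^n F \cong \im(\pi_m F_{m-n} \to \pi_m F_{m-n+1})$. In particular, $\Dec F$ has the same colimit as $F$, and it is complete if $F$ is.
\item Let $F' \to F \to F''$ be a cofibre sequence with $E^1(F) \to E^1(F'')$ surjective. Then $\Dec F' \to \Dec F \to \Dec F''$ is a cofibre sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $K = \tau^B_{\ge n}F$ and $s = m-n$. Since $F/K$ is $(n-1)$-truncated, $\pi_m K_s \to \pi_m F_s$ is bijective and $\pi_m K_{s+1} \to \pi_m F_{s+1}$ is injective. Since $K$ is $n$-connective, $\pi_m K_s \to \pi_m K_{s+1}$ is surjective, and all later maps on $\pi_m$ are bijective. This gives the formula. For fixed $m$, the sequence of images is interleaved with the sequence $\pi_m F_s$, so the two have the same $\colim$, $\lim$ and $\lim^1$.

(2) Let $K$ be the fibre of $\tau^B_{\ge n}F \to \tau^B_{\ge n}F''$. The surjectivity makes $\gr_s K$ an $(n+s)$-connective spectrum. Also, $F'/K$ is the fibre of a map between $(n-1)$-truncated sequences, so it is $(n-1)$-truncated. Hence $K = \tau^B_{\ge n}F'$.
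\end{proof}

\chapter{The $G$-Tate Spectral Sequence}

In this chapter we make $\wEG$ into a filtered monoid. We use this to put a product on $HM_\star$, identify the first two pages, and prove convergence.

\section{The filtered monoid $\wEG$}

Let $EG = B(*,G,G)$, let $F_nEG$ be its simplicial $n$-skeleton, and let $F_n\wEG$ be the mapping cone of $F_{n-1}EG_+ \to S^0$. In homogeneous coordinates, $EG$ is the realisation of $[q] \mapsto G^{q+1}$, with the diagonal action. Faces delete a coordinate and degeneracies repeat one. We combine the familiar step function picture of $EG$ with concatenation, as for Moore paths.

\begin{construction}
Give $[0,\infty]$ the base point $\infty$. Write the points of $[0,\infty]^{\wedge n} \wedge G^n_+$ as words $(t_1,g_1)\cdots(t_n,g_n)$. Form the quotient of the wedge of these spaces, over all $n \ge 0$, by the relations
\[
w\,(0,g)\,w' = w\,w' \qquad\text{and}\qquad w\,(t,g)(t',g)\,w' = w\,(t+t',g)\,w' \,.
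\]
Using $t = \sum t_i$ as the cone coordinate and the $t_i/t$ as barycentric coordinates, we identify $[0,\infty]^{\wedge n}$ with the mapping cone of $\Delta^{n-1}_+ \to S^0$. The two relations become the face and degeneracy relations. So the quotient is $\wEG$, and $F_n\wEG$ consists of the words of length at most $n$. Concatenation of words defines a $G$-map
\[
N \colon \wEG \wedge \wEG \longto \wEG \,.
\]
It is strictly associative, has the empty word as a strict unit, and sends $F_i\wEG \wedge F_j\wEG$ into $F_{i+j}\wEG$.
\end{construction}

Let $L_n$ be the suspension spectrum of $F_n\wEG$, with $L_n = 0$ for $n<0$. We have $L_0 = \bS$, and for $n \ge 1$ the quotient $\gr_n L \simeq \Sigma^n G^{\wedge (n-1)} \wedge G_+$ is induced. In particular, each $L_n$ is dualisable.

\begin{lemma} \label{lem:L}
\leavevmode
\begin{enumerate}
\item Each map $L_{n-1} \to L_n$ is non-equivariantly null-homotopic.
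\item The map $N \colon L_i \wedge L_j \to L_{i+j}$ is an equivalence for all $i,j \ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the homotopy $w \mapsto (t,e)\,w$ for $t \in [0,\infty]$, where $e \in G$ is the unit.

(2) By associativity, it suffices to treat $L_1^{\wedge n} \to L_n$. Both sides are built from $\bS$ by attaching finitely many free cells. So it is enough to show that the map is a homology isomorphism over every field $\bF$. Put $H = H_*(G;\bF)$ and $\bar H = \ker(\epsilon \colon H \to \bF)$, and compare the homology spectral sequences of the two filtrations.

For the source, $E^1$ is the $n$th tensor power of the complex $H \to \bF$. So $E^2$ is $\bar H^{\otimes n}$, concentrated in filtration $n$. For the target, $E^1$ is the part in filtrations $\le n$ of the normalised complex of the augmented simplicial vector space $H^{\otimes \bullet}$, whose faces apply $\epsilon$ to one factor. This complex is exact by (1), so $E^2$ is the group of cycles in filtration $n$. In that filtration, our map is the projection of $H^{\otimes n}$ onto its quotient by the degenerate elements. By the normalisation theorem, this projection takes the common kernel $\bar H^{\otimes n}$ of all the faces isomorphically onto the cycles.
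\end{proof}

\section{The Hesselholt--Madsen filtration}

By Lemma \ref{lem:L}, the rule $n \mapsto L_n$ is a strong monoidal functor from $(\bN,\le,+)$ to dualisable $G$-spectra. Hence $n \mapsto DL_n$ is a strong monoidal functor on $\bN^{\mathrm{op}}$. Left Kan extension along $n \mapsto n$ and $n \mapsto -n$, respectively, gives two $\bE_1$-algebras in sequences of $G$-spectra. The first is $L$. The second is the sequence $I$ with $I_{-n} = DL_n$ and $I_n = \bS$ for $n \ge 0$.

\begin{definition}
Write $X^h = F(EG_+,X)$, and put
\[
M_\star(X) = (I_\star \wedge X^h)^G \qquad\text{and}\qquad HM_\star(X) = \bigl((L \otimes I)_\star \wedge X^h\bigr)^G \,.
\]
\end{definition}

There are equivalences $EG/F_{n-1}EG \simeq F_n\wEG \wedge EG_+$, compatible as $n$ varies. Hence $I_{-n} \wedge X^h \simeq F(EG/F_{n-1}EG,X)$, and $HM_\star(X)$ is the sequence of fixed points of the filtration in \cite[Definition 6.13]{HR24}.

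\begin{theorem} \label{thm:E1}
The functor $HM_\star$ is lax $\bE_1$-monoidal. Its colimit is $(-)^{tG}$, with the usual pairing.
\end{theorem}

\begin{proof}
The convolution $L \otimes I$ of two $\bE_1$-algebras is an $\bE_1$-algebra, and the functors $(-)^h$ and $(-)^G$ are lax symmetric monoidal. This proves the first claim. We have $\colim L = \Sigma^\infty\wEG$ and $\colim I = \bS$, and $(-)^G$ preserves colimits. So the colimit is $X^{tG}$, with the pairing induced by $N$ and the diagonal of $EG$. Since $N$ extends the fold map, this is the pairing of \cite[Section 6.2]{HR24}.
\end{proof}

\section{Algebraic description of $\hat E^1$ and $\hat E^2$}

Apply $h$ to the filtration quotients of $L$. The $\Gamma$-modules $\wP_i = h(\Sigma^{-i}\gr_i L)$ form a chain complex under $d^1$, and this complex is exact by Lemma \ref{lem:L}(1). We have $\wP_0 = k$, and $\wP_i$ is finitely generated projective over $\Gamma$ for $i \ge 1$. So $\wP_*$ is the mapping cone of a resolution $P_* \to k$ of the kind used in Chapter 2.

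For $j \ge 0$ we have $\gr_{-j} I \simeq D(\Sigma^{-1}\gr_{j+1}L)$, which is induced. After rescaling its terms by signs, the complex $h(\Sigma^{-s}\gr_s I)$ is therefore $DP_*$, with unit map dual to the augmentation.

By \eqref{eq:kunneth} and the Leibniz rule, the products on $L$ and $I$ induce unital $\Gamma$-linear chain maps $\wP_* \otimes \wP_* \to \wP_*$ and $DP_* \otimes DP_* \to DP_*$. The first is a choice of $\Phi$, and the second is dual to a choice of $\Psi$.

\begin{theorem} \label{thm:E2}
There are natural isomorphisms
\[
\hat E^1_{*,t}(X) \cong \Hom_\Gamma(\Sigma^t k, \hm_*(hX)) \qquad\text{and}\qquad \hat E^2_{s,t}(X) \cong \hatExt^{-s}_\Gamma(\Sigma^t k, hX) \,.
\]
The pairing of $E^2$-pages is the cup product.
\end{theorem}

\begin{proof}
The $G$-spectrum
\[
\gr_s(L \otimes I) \wedge X^h \simeq \bigvee_{i+j=s} \gr_i L \wedge \gr_j I \wedge X^h
\]
is induced. By Lemma \ref{lem:omega}, its equivariant homotopy groups are the $\Gamma$-invariants of its image under $h$. The map $X \to X^h$ is a non-equivariant equivalence, so \eqref{eq:kunneth} identifies that image with $\Sigma^s\hm_s(hX)$. Naturality of $\omega$ and the Leibniz rule identify $d^1$ with the differential of $\hm_*(hX)$. Since $\omega$ is monoidal, the pairing of $E^1$-pages is the one given by $\Phi$ and $D\Psi$. Now pass to homology and apply Proposition \ref{prop:gmhm}.
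\end{proof}

In the projective case, our pairing and that of \cite{HR24} are both the cup product on $E^2$. They therefore agree on all later pages.

\section{Convergence}

Let $S$ be the pushout of the unit maps $L \leftarrow \one \to I$. Thus $S_s = L_s$ for $s \ge 0$, and $S_s = I_s$ for $s \le 0$. The sequence $GM_\star(X) = (S_\star \wedge X^h)^G$ is the Greenlees--May filtration, and $S \to L \otimes I$ induces a map $GM_\star(X) \to HM_\star(X)$.

\begin{theorem} \label{thm:conv}
For every $G$-spectrum $X$, the sequence $HM_\star(X)$ is complete, and $\Dec GM(X) \to \Dec HM(X)$ is an equivalence. The spectral sequence $\hat E^r(X)$ converges strongly if and only if $RE^\infty = 0$ and $W = 0$. The second condition holds if $X$ is bounded below.
\end{theorem}

\begin{proof}
Let $C$ be the cofibre of $GM_\star(X) \to HM_\star(X)$. Both sequences have colimit $X^{tG}$, so $\colim C = 0$. Each $\gr_s S$ is induced. As in Theorem \ref{thm:E2}, the map of $E^1$-pages is then obtained from $\gm_*(hX) \to \hm_*(hX)$ by taking invariants. By Proposition \ref{prop:gmhm}, the map $\hat E^1(X) \to E^1(C)$ is surjective and $E^2(C) = 0$.

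By Lemma \ref{lem:acyclic}, the sequence $C$ is complete and its maps vanish on homotopy groups. Lemma \ref{lem:dec} gives $\Dec C = 0$, and hence the asserted equivalence. The sequence $GM_\star(X)$ is complete, because
\[
\lim_n GM_{-n}(X) \simeq F(\wEG \wedge EG_+,X)^G \simeq 0 \,.
\]
So $HM_\star(X)$ is complete as well.

A conditionally convergent spectral sequence converges strongly if and only if $RE^\infty = 0$ and $W = 0$ \cite[Theorem 8.10]{Boa99}. Moreover, $W = 0$ if some page vanishes, in each total degree, in all sufficiently large filtrations \cite[Lemma 8.1]{Boa99}. For $s \ge 1$ we have $\gr_s GM(X) \simeq \Sigma^{s+d} G^{\wedge(s-1)} \wedge X$. So when $X$ is bounded below, $E^2(GM(X)) \cong \hat E^2(X)$ has this property.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\chapter{Commutativity of the Tate Filtration}

In this chapter we obtain $\Dec HM$ from the Whitehead tower of $X^{hG}$ by two symmetric monoidal localisations. We then use a power operation to show that the d\'ecalage is needed.

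\section{Two localisations}

Let $\cF$ be the $\infty$-category of all functors from $\Sp^G$ to decreasing sequences of spectra. We take the target in a larger universe, so that Day convolution $\circledast$ makes $\cF$ a presentably symmetric monoidal stable $\infty$-category. Its $\bE_n$-algebras are the lax $\bE_n$-monoidal functors \cite[Section 2.2.6]{Lur17}.

For a dualisable $G$-spectrum $V$, let $u(V) = \mathrm{Map}(DV,-)_+ \wedge \one$. The functor $u$ is symmetric monoidal, since duality and the Yoneda embedding are. Convolution with $u(V)$ is left Kan extension along $DV \wedge -$, which is precomposition with the right adjoint $V \wedge -$. Hence
\[
u(V) \circledast F \simeq F(V \wedge -) \,.
\]
In particular, $\mathbf{A} = u(D(G_+))$ is a dualisable commutative algebra in $\cF$. Let $\mathbf{I}$ be the fibre of its unit, and put $\mathbf{L} = D\mathbf{I}$. A dualisable algebra determines two localisations \cite[Sections 2 and 3]{MNN17}.
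\begin{itemize}
\item The \emph{completion} $F \to \Tot(\mathbf{A}^{\circledast(\bullet+1)} \circledast F)$ is the Bousfield localisation with respect to $\mathbf{A}$. Its fibre is $\lim_j \mathbf{I}^{\circledast j} \circledast F$. It inverts exactly the maps that are equivalences on all induced $G$-spectra.
\item The \emph{$\mathbf{A}^{-1}$-localisation} $F \to F[\mathbf{A}^{-1}] = \colim_i \mathbf{L}^{\circledast i} \circledast F$ is the smashing localisation onto the functors that vanish on induced $G$-spectra. Its fibre is $|(D\mathbf{A})^{\circledast(\bullet+1)} \circledast F|$.
\end{itemize}
In both cases the inverted maps are stable under convolution with any object. By \cite[Proposition 2.2.1.9]{Lur17}, an $\bE_n$-algebra structure on $F$ therefore extends to either localisation map in a contractible space of ways, for $1 \le n \le \infty$.

The formulas above are levelwise, so they also make sense for functors $K \colon \Sp^G \to \Sp$. Call $K$ \emph{split-exact} if it preserves those cofibre sequences that split non-equivariantly.

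\begin{lemma} \label{lem:bounded}
Let $K$ be split-exact. If all values of $K$ are $n$-truncated, for one fixed $n$, then $K$ is complete. If they are all $n$-connective, then $K[\mathbf{A}^{-1}] = 0$.
\end{lemma}

\begin{proof}
Let $J$ be the fibre of $G_+ \to \bS$. The cofibre sequence $J \to G_+ \to \bS$ and its dual split non-equivariantly. Hence
\[
\mathbf{L} \circledast K \simeq \Sigma K(J \wedge -) \qquad\text{and}\qquad \mathbf{I} \circledast K \simeq \Sigma^{-1} K(DJ \wedge -) \,,
\]
and these functors are again split-exact. In the first case it follows that $\mathbf{I}^{\circledast j} \circledast K$ is $(n-j)$-truncated, so the limit over $j$ vanishes. In the second case $\mathbf{L}^{\circledast i} \circledast K$ is $(n+i)$-connective, so the colimit over $i$ vanishes.
\end{proof}

\section{The d\'ecalage of the Tate filtration}

The maps of $\bE_1$-algebras $\one \to I \to L \otimes I$ induce, after d\'ecalage, maps of $\bE_1$-algebras in $\cF$
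\[
\cW \longto \cM \longto \cT \,,
\]
where $\cW^n(X) = \tau_{\ge n}(X^{hG})$, $\cM = \Dec M$ and $\cT = \Dec HM$. The first of these is a commutative algebra, since $\one$ is.

\begin{theorem} \label{thm:Einfty}
The map $\cW \to \cM$ is the completion, and $\cM \to \cT$ is the $\mathbf{A}^{-1}$-localisation. Hence the commutative algebra structure on $\cW$ extends to $\cW \to \cM \to \cT$ in a contractible space of ways, and the extension refines the given $\bE_1$-structure. Explicitly,
\[
\cT^n(X) \simeq \cofib\Bigl( \bigl|\tau_{\ge n}(G^{\bullet+1}_+ \wedge X)^G\bigr| \longto \Tot \tau_{\ge n} F(G^{\bullet+1}_+,X)^G \Bigr) \,.
\]
This is a complete sequence with colimit $X^{tG}$.
\end{theorem}

\begin{proof}
The filtration quotients of $I$ and of $L \otimes I$ are induced, and we have $(F(G_+,V) \wedge X^h)^G \simeq V \wedge X$ naturally in $X$. So the $E^1$-pages of $M_\star$ and $HM_\star$ take non-equivariantly split cofibre sequences to short exact sequences. By Lemma \ref{lem:dec}(2), the functors $\cM^n$ and $\cT^n$ are split-exact.

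Suppose that $X$ is induced. The maps in the sequence $S$ are non-equivariantly null by Lemma \ref{lem:L}(1), so the maps in $GM_\star(X)$ are null. By Lemma \ref{lem:dec}(1) and Theorem \ref{thm:conv}, we get $\cT(X) = 0$. The sequence $M_\star(X)$ agrees with $GM_\star(X)$ in degrees $\le 0$, and is constant in degrees $\ge 0$. So Lemma \ref{lem:dec}(1) also shows that $\cW(X) \to \cM(X)$ is an equivalence.

Now let $X$ be arbitrary. By Lemma \ref{lem:dec}(1), the map $\cM^n(X) \to X^{hG}$ is bijective on $\pi_m$ for $m \ge n$. Its cofibre is thus an $n$-truncated split-exact functor of $X$, and is complete by Lemma \ref{lem:bounded}. The functor $(-)^{hG}$ is complete, because $\Tot F(G^{\bullet+1}_+,X) \simeq X^h$. Therefore $\cM$ is complete, and so it is the completion of $\cW$.

Since $M_s(X) \to GM_s(X)$ is an equivalence for $s \le 0$, the map $\cM^n(X) \to \cT^n(X)$ is bijective on $\pi_m$ for $m < n$. Its fibre is thus an $(n-1)$-connective split-exact functor, which is killed by $\mathbf{A}^{-1}$-localisation by Lemma \ref{lem:bounded}. As $\cT$ vanishes on induced $G$-spectra, we conclude that $\cT \simeq \cM[\mathbf{A}^{-1}]$.

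Uniqueness of extensions for $\bE_\infty$ gives the commutative algebra structures. Uniqueness for $\bE_1$ shows that they refine the given ones. The displayed formula combines the formulas for the two localisations, using that $\cM \simeq \cW$ on the induced spectra $G^{q+1}_+ \wedge X$. The last claim follows from Theorem \ref{thm:conv} and Lemma \ref{lem:dec}(1).
\end{proof}

\section{An obstruction before d\'ecalage}

Call a lax $\bE_n$-monoidal structure on $HM_\star$ \emph{compatible} if the natural map $\one \wedge X^{hG} \to HM_\star(X)$ can be made $\bE_n$-monoidal.

\begin{theorem} \label{thm:notEinfty}
Suppose that $H^m(BG;\bF_p) \neq 0$ for some prime $p$ and some $m \ge 1$. Then $HM_\star$ has no compatible lax $\bE_\infty$-monoidal structure. If $p=2$, it has no compatible lax $\bE_{m+1}$-monoidal structure.
\end{theorem}

The hypothesis holds whenever $G \neq 1$. Indeed, $G$ contains some $C_p$, and $H^*(BC_p;\bF_p)$ is a finite module over $H^*(BG;\bF_p)$ by Venkov's theorem.

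\begin{proof}
Suppose that a compatible $\bE_n$-structure exists, where $n = \infty$, or $p=2$ and $n = m+1$. Take $X = H\bF_p$ with the trivial action. Then $X^{hG} \to X^{tG}$ is a map of $\bE_n$-algebras under $H\bF_p$.

For these values of $n$, the Dyer--Lashof operation $Q^0$ is given by a class in $\pi_{-m}(H\bF_p \wedge D_p S^{-m})$, where $D_p$ is the $p$th $\bE_n$-extended power. It therefore acts naturally on $\pi_{-m}$ of $\bE_n$-algebras under $H\bF_p$. On $\pi_{-m}X^{hG} = H^m(BG;\bF_p)$ it is the Steenrod operation of degree zero, which is the identity. A map $S^{-m} \to HM_s(X)$ induces a map $H\bF_p \wedge D_pS^{-m} \to HM_{ps}(X)$. So $Q^0$ sends the filtration $F_s\pi_{-m}X^{tG}$ into $F_{ps}\pi_{-m}X^{tG}$.

Choose a nonzero $x \in H^m(BG;\bF_p)$. Its image $\bar x$ in $\pi_{-m}X^{tG}$ is nonzero, because the fibre of $X^{hG} \to X^{tG}$ is connective. It lies in $F_{-1}$, because $\gr_0 M(X) \simeq H\bF_p$. Since $Q^0\bar x = \bar x$, it lies in $F_s$ for every $s$. On the other hand, $X$ is bounded below and $E^1(GM(X))$ is finite in each bidegree, so that $RE^\infty = 0$. By Theorem \ref{thm:conv} the filtration is Hausdorff, which is a contradiction.
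\end{proof}

\chapter{The Projectivity Hypothesis} \label{ch:proj}

In this chapter we prove Theorem \ref{thm:C}. We first show that a unital product forces the cokernel of a Hurewicz map to have trivial complete cohomology. We then show, by a trace argument, that this cokernel must vanish.

Let $G$ be connected, let $R$ be a connective commutative ring spectrum, and put $A = R[G]_*$. For an $A$-module $M$, write
\[
\hat H(M) = \bigoplus_{s,t} \hatExt^s_A(\Sigma^t R_*,M) \,.
\]
By a \emph{natural unital product} we mean biadditive maps
\[
\hat H(\pi_*X) \times \hat H(\pi_*Y) \longto \hat H(\pi_*(X \wedge_R Y)) \,,
\]
natural in $R$-modules $X$ and $Y$ in $G$-spectra, together with an element of $\hat H(R_*)$ that acts as a left unit. The $G$-spectrum $R \wedge G_+$ is a finite $R$-module, so $A$ is finitely generated over $R_*$ when $R_*$ is Noetherian. If $A$ is moreover projective, then the cup product is a natural unital product. It remains to prove the two negative statements of the theorem.

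\section{The Hurewicz cokernel}

Let $\bF$ be the residue field of $R_0$ at a maximal ideal, and put $H = H_*(G;\bF)$. Let $C$ be the cokernel of the Hurewicz map $A \to H$. Since $G$ is connected, $C$ is concentrated in degrees $1, \dots, d$.

\begin{lemma} \label{lem:Cacyclic}
If a natural unital product exists, then $\hat H(C) = 0$.
\end{lemma}

\begin{proof}
Put $B = F(G_+,R)$. The $A$-module $\pi_*B \cong \Sigma^{-d}A$ is free, so $\hat H(\pi_*B) = 0$. For any $R$-module $Y$, the identity of $X = F(G_+,Y)$ factors as $R \wedge_R X \to B \wedge_R X \to X$. The unit maps to zero in $\hat H(\pi_*B)$, so naturality gives $\hat H(\pi_*X) = 0$. Equivalently, $\hat H(Y_*(G)) = 0$ for every $R$-module $Y$, where $Y_*(G) = \pi_*(Y \wedge G_+)$.

Now let $Y$ be the fibre of $R \to H\bF$. We get an exact sequence of $A$-modules
\[
0 \longto C \longto \Sigma Y_*(G) \longto \Sigma A \longto \Sigma H \longto \Sigma C \longto 0 \,,
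\]
in which $\hat H$ vanishes on the three middle terms. Splicing $n$ suspensions of this sequence gives a class $\theta_n \in \Ext_A^{3n}(\Sigma^n C, C)$ whose iterated connecting homomorphism $\hat H(\Sigma^n C) \to \hat H(C)$ is an isomorphism. But $\Sigma^n C$ has a free resolution concentrated in internal degrees $\ge n$, while $C$ vanishes above degree $d$. So $\theta_n = 0$ for $n > d$, and the isomorphism is the zero map.
\end{proof}

We need two observations about resolutions. Let $P_* \to R_*$ be a free $A$-resolution with $P_0 = A$.

First, suppose that $f \colon R_* \to M$ has zero class in $\hatExt^0_A(R_*,M)$, and let $F_* \to M$ be a free resolution. Then $f$ lifts to a chain map $P_* \to F_*$ that vanishes in large degrees. To see this, start with any lift $f_*$. For some $n \ge 1$, the cocycle $\partial f_n \colon P_n \to \Omega^n M$ equals $v\partial$ for a map $v \colon P_{n-1} \to \Omega^n M \subset F_{n-1}$. Replace $f_{n-1}$ by $f_{n-1} - v$, and replace $f_j$ by zero for $j \ge n$.

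Second, let $Q_* \to \bF$ be a free $R_*$-resolution with $Q_0 = R_*$. Since $R_*$ is central in $A$, the complex $Q_* \otimes_{R_*} P_*$ is a free $A$-resolution of $\bF$. It comes with an $A$-linear chain map
\begin{equation} \label{eq:QP}
Q_* \otimes_{R_*} P_* \longto \bF \otimes_{R_*} P_* \longto P_* \otimes_A H \,.
\end{equation}

\section{A trace argument}

\begin{proposition} \label{prop:trace}
If $R_*$ is Noetherian and $C \neq 0$, then $\hat H(C) \neq 0$.
\end{proposition}

\begin{proof}
Let $\lambda \colon H \to \bF$ be the coefficient of the fundamental class $[G]$. The form $\lambda(ab)$ is Poincar\'e dual to the submanifold $\{gg' = e\}$ of $G \times G$. Reversing the order of multiplication gives the same submanifold. It also gives the same coorientation, because the adjoint action of a connected group preserves orientations. Hence $\lambda(ab) = (-1)^{|a||b|}\lambda(ba)$.

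For a degree $d$ endomorphism $f$ of a free right $H$-module with finite homogeneous basis $(e_i)$, put
\[
\tr(f) = \sum_i (-1)^{(d+1)|e_i|}\lambda(f_{ii}) \,.
\]
The symmetry of $\lambda$ gives $\tr(fg) = \tr(gf)$ whenever $f$ has degree $0$ and $g$ has degree $d$.

The $G$-map $\bS \to D(G_+) \simeq \Sigma^{-d}G_+$ induces an $A$-linear map $\Sigma^d R_* \to A$. Let $\nu \in A_d$ be the image of $1$. By Atiyah duality it maps to $\pm[G]$ in $H$. Note that $C\nu = 0$ for degree reasons.

Let $t$ be the lowest degree in which $C$ is nonzero. Choose $c \in C_t$ and a linear functional $\phi$ on $C_t$ with $\phi(c) = 1$, and regard $\phi$ as an $A$-linear map $C \to \Sigma^t\bF$. The ring $A$ is Noetherian, so there is a resolution $F_* \to C$ by finitely generated free modules. We may assume that a basis element $e_0$ of $F_0$ maps to $c$. Then $e_0\nu$ lies in $\Omega C \subset F_0$, and defines an $A$-linear map $\Sigma^{t+d}R_* \to \Omega C$.

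Suppose that $\hat H(C) = 0$, so that $\hat H(\Omega C) = 0$. By the first observation, there are maps $y_j \colon P_j \to F_{j+1}$ of degree $t+d$, zero for large $j$, with
\[
\partial y_0(1) = e_0\nu \qquad\text{and}\qquad \partial y_j = y_{j-1}\partial \quad\text{for $j \ge 1$.}
\]
Write a bar for $- \otimes_A H$. Lift $\phi$ to a chain map $F_* \to Q_* \otimes_{R_*} P_*$ and compose with \eqref{eq:QP}. This yields an $H$-linear chain map $z \colon \bar F_* \to \bar P_*$ of degree $-t$, with $z_0(e_0) = 1$.

The maps $w_j = \bar y_j z_j \colon \bar F_j \to \bar F_{j+1}$ have degree $d$, satisfy $\partial w_{j+1} = w_j\partial$, and vanish for large $j$. Therefore
\[
\tr(\partial w_0) = \tr(w_0\partial) = \tr(\partial w_1) = \tr(w_1 \partial) = \dots = 0 \,.
\]
On the other hand, $\partial w_0(x) = \pm e_0[G]\,z_0(x)$. The only nonzero diagonal entry of this map is the one at $e_0$, which is $\pm[G]$. So $\tr(\partial w_0) = \pm 1$, a contradiction.
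\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $R_*$ is Noetherian and that a natural unital product exists. By Lemma \ref{lem:Cacyclic} and Proposition \ref{prop:trace}, the Hurewicz map $A \to H_*(G;R_0/\mathfrak m)$ is surjective for every maximal ideal $\mathfrak m$ of $R_0$. Lifting a basis gives a map from a finite wedge of suspensions of $R$ to $R \wedge G_+$. Its cofibre $K$ is a finite $R$-module with $H(R_0/\mathfrak m) \wedge_R K = 0$. Nakayama's lemma, applied to the lowest homotopy group of the localisation $K_{\mathfrak m}$, shows that $K_{\mathfrak m} = 0$. So $A_{\mathfrak m}$ is free over $(R_*)_{\mathfrak m}$ for every $\mathfrak m$. Thus $A$ is flat and finitely presented over $R_*$, and hence projective.

Now take $R = \bS$, $G = SO(3)$ and $\bF = \bF_2$. The generators of $H$ in degrees $0$, $1$ and $3$ are stably spherical. The generator in degree $2$ is not, since it has a nonzero Bockstein. So $C = \Sigma^2\bF$, and by Lemma \ref{lem:Cacyclic} it suffices to prove that $\hat H(\bF) \neq 0$.

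The reduction $R_* \to \bF$ lifts to the inclusion $P_* \to Q_* \otimes_{R_*} P_*$. After applying $- \otimes_A \bF$, this inclusion is split by $Q_* \to \bF$. Hence $\Tor^A(R_*,\bF) \to \Tor^A(\bF,\bF)$ is injective. If $\hat H(\bF)$ were zero, then by the first observation this map would vanish in large degrees, and $\Tor^A_s(R_*,\bF)$ would be zero for large $s$.

Let $E = H/H_{\ge 2}$, which is an exterior algebra on one generator. The inclusion $\bT = SO(2) \subset G$ identifies $E$ with $H_*(\bT;\bF)$. Since $R[\bT]_*$ is free over $R_*$ and reduces to $E$, the composite
\[
\Tor_s^{R[\bT]_*}(R_*,\bF) \longto \Tor_s^A(R_*,\bF) \longto \Tor_s^E(\bF,\bF)
\]
is an isomorphism. The target is nonzero for every $s \ge 0$, so the middle group is nonzero too. Hence $\hat H(\bF) \neq 0$.
\end{proof}

\section{Summary: The $SO(3)$-Tate spectral sequence}

We close by specialising to $G = SO(3)$. Every $G$-spectrum $X$ has a multiplicative Tate spectral sequence which converges conditionally to $\pi_*(X^{tG})$. If $X$ is an $H\bZ$-module, then Example \ref{ex:HZ} gives
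\[
\hat E^2_{s,*}(X) \cong \hatExt^{-s}_\Lambda\bigl([T,H\bZ]_*, [T,X]_*\bigr) \qquad\text{with $T = \bS \vee \bS/2$.}
\]
So the input consists of the integral and the mod $2$ homotopy groups of $X$, with the operations that relate them. By Theorem \ref{thm:C}, complete $\Ext$ over $H_*(SO(3);\bZ)$ cannot serve instead. The filtration is lax $\bE_1$-monoidal. It has no compatible lax $\bE_3$-monoidal structure, since $w_2 \neq 0$, and it becomes lax symmetric monoidal after one d\'ecalage.

\end{document}
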